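\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ch}{\operatorname{ch}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Qb}{{\overline{\mathbb Q}}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}

\newcommand{\an}{{\rm an}}
\newcommand{\dR}{{\rm dR}}
\newcommand{\lra}{\longrightarrow}

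\title[Noether--Lefschetz loci and the period conjecture]
{Noether--Lefschetz loci and \\ the Grothendieck Period Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bost and Charles proved the Grothendieck period conjecture for divisors on
products of curves, abelian varieties and holomorphic symplectic varieties
with $b_2\geq 4$, and for cycles of codimension $2$ on cubic fourfolds. We
give a simpler proof, which uses no absolute Hodge or motivated classes, no
determination of monodromy groups and no descent theorem for Kuga--Satake
varieties. It rests on one observation: in a non-constant family of $K3$
type, the Kuga--Satake map is determined by its values on finitely many Hodge
classes in the fibers, and these values are endomorphisms of abelian
varieties. The proof also yields the conjecture for divisors on every fiber
over $\Qb$ of a family with $h^{2,0}=1$ and non-constant period map.
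\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

We write $\Qb$ for the field of algebraic numbers in $\C$. Varieties are
irreducible and quasi-projective.

The class of an algebraic cycle on a smooth projective variety over $\Qb$ is
rational both in Betti cohomology and in algebraic de Rham cohomology. The
Grothendieck period conjecture, in the form studied by Bost and Charles
\cite{BC}, predicts that no other class has both properties. For divisors on
abelian varieties, this follows from the theorem of Schneider and Lang. To
reach $K3$ surfaces and their relatives, one needs a map to the cohomology of
an abelian variety that respects the two rational structures. The purpose of
this article is to produce such a map by a short specialization argument.

\section{Introduction}

\subsection{The conjecture $GPC^k(X)$}\label{conventions}

Let $X$ be a smooth projective variety over $\Qb$, and let $X^\an$ be the
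associated complex manifold. We denote by $H^m(X)(k)$ the space
$H^m(X^\an,\C)$ together with three structures:
\begin{itemize}
\item the \emph{Betti structure}
$H^m(X^\an,\Q(k))=(2\pi i)^kH^m(X^\an,\Q)$;
\item the \emph{de Rham structure} $H^m_\dR(X/\Qb)$;
\item the Hodge filtration, renumbered so that the usual $F^k$ becomes $F^0$.
\end{itemize}
These structures pass to duals and tensor products. A \emph{Grothendieck
class} is an element of both the Betti and the de Rham structure. In weight
zero, a \emph{Hodge class} is an element of the Betti structure that lies in
$F^0$.

A class in $H^{2k}(X)(k)$ is \emph{algebraic} if it is a rational combination
of classes of subvarieties of codimension $k$ or, equivalently, of Chern
characters $\ch_k$ of vector bundles. With the above twist, the Betti and de
Rham Chern characters agree, so algebraic classes are both Grothendieck and
Hodge classes (\cite{Deligne82}, Section 1). The conjecture reads:
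\begin{center}
$GPC^k(X)$: \emph{every Grothendieck class in $H^{2k}(X)(k)$ is algebraic.}
\end{center}

Each component of the Hilbert scheme of $X_\C$ has a $\Qb$-point, so $X$ and
$X_\C$ have the same algebraic classes. Hence, whenever $X_\C$ satisfies the
Hodge conjecture in codimension $k$,
\begin{equation}\label{criterion}
GPC^k(X)\iff \text{every Grothendieck class in $H^{2k}(X)(k)$ lies in $F^0$.}
\end{equation}
By the Lefschetz $(1,1)$ theorem, this always applies when $k=1$.

\subsection{Summary of the results}

We call a smooth projective variety $X$ \emph{holomorphic symplectic} when
$X^\an$ is simply connected and $H^0(X,\Omega^2_X)$ is spanned by a symplectic
form. The $K3$ surfaces are examples, with $b_2=22$. We shall reprove the main
theorem of \cite{BC}:

\begin{theorem}[Bost--Charles]\label{main}
\leavevmode
\begin{enumerate}
\item $GPC^1(X)$ holds for every finite product $X$ of smooth projective
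curves, abelian varieties, and holomorphic symplectic varieties with
$b_2\geq 4$, all defined over $\Qb$.
\item $GPC^2(X)$ holds for every smooth cubic hypersurface $X$ in $\PP^5_\Qb$.
\end{enumerate}
\end{theorem}

The holomorphic symplectic varieties and the cubics are handled together, by
the following statement.

\begin{theorem}\label{family}
Let $S$ be a smooth variety over $\Qb$, let $f:\cX\to S$ be a smooth
projective morphism with connected fibers, and let $k\geq 1$. Assume that:
\begin{enumerate}
\item the fibers satisfy $h^{k+1,k-1}=1$, and $h^{p,2k-p}=0$ for $p>k+1$;
\item the period map is not constant, that is, the line $H^{k+1,k-1}$ is not
preserved by parallel transport on $S^\an$;
\item every complex fiber satisfies the Hodge conjecture in codimension $k$.
\end{enumerate}
Then $GPC^k(\cX_s)$ holds for every $s\in S(\Qb)$.
\end{theorem}

For $k=1$, the hypotheses say only that $h^{2,0}=1$ and that the period map is
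not constant. Theorem \ref{family} is then a de Rham--Betti counterpart of
Moonen's theorem on the Tate conjecture \cite{Moonen}. In this generality it
appears to be new.

\subsection{Relation to earlier work}

The proof of Theorem \ref{main} in \cite{BC} invokes the theorem of Deligne
\cite{Deligne72} and Andr\'e \cite{Andre96} that the Kuga--Satake variety is
defined over $\Qb$ and that the Kuga--Satake correspondence is absolute Hodge
(see also \cite{CS}). The extension to algebraic coefficients by Kreutz, Shen
and Vial \cite{KSV} also rests on Andr\'e's result. To prove that theorem, one
shows that the monodromy is large and uses this to characterize an isomorphism
of even Clifford algebras. One must then descend the abelian variety, and
extract $H^2$ from its even Clifford algebra. The introduction of
\cite{Moonen} describes this method and the difficulties it meets when the
monodromy is smaller. For $K3$ surfaces, the much stronger statement that the
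correspondence is algebraic is announced in \cite{OpenAI}.

We use none of these results. They are replaced by Lemma \ref{NL}, an
application of Rouch\'e's theorem, and by the specialization argument of
Proposition \ref{key}. The biextensions, the semisimplicity of absolute Hodge
motives and the Beauville--Donagi isomorphism used in \cite{BC} are not needed
either.

The other ingredients are classical, and we give the short arguments where
this is practical. Section \ref{sec:trans} is a streamlined form of Bost's
argument in \cite{Bost}; see also \cite{Bertrand} and \cite{Andre04},
Section 7.5. Lemma \ref{NL} is the argument behind the density of
Noether--Lefschetz loci, due to Green (\cite{Voisin}, 5.3.4) and Oguiso
\cite{Oguiso}. The construction over $\C$ in Section \ref{sec:KS} is that of
Kuga--Satake \cite{KS} and Deligne \cite{Deligne72}. We use its variant with
the full Clifford algebra, in which divisor classes become endomorphisms, as
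in \cite{Charles} and \cite{MP}. Propagating rationality along a horizontal
section is the idea of Deligne's Principle B \cite{Deligne82}. What we add is
to test rationality \emph{on one vector at a time, each in its own fiber},
chosen so that the vector and its image are both algebraic.

\subsection{Organization of the article}

Section \ref{sec:trans} contains the transcendence argument and settles
abelian varieties and products. Section \ref{sec:K3} is Hodge theory over
$\C$. Theorem \ref{family} is proved in Section \ref{sec:spec}, and Theorem
\ref{main} in Section \ref{sec:appl}.

\section{Transcendence and abelian varieties. Application to products}
\label{sec:trans}

In view of (\ref{criterion}), we do not have to construct line bundles. We
only have to show that certain classes lie in $F^0$.

\subsection{The theorem of Schneider and Lang}

Our only input from transcendence theory is the following classical result
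(\cite{Lang}, Chapter IV, and \cite{Waldschmidt}, Chapter 5; see
\cite{Bost}, Section 4, for this formulation).

\begin{theorem}[Schneider--Lang]\label{SL}
Let $G$ be a commutative algebraic group over $\Qb$, and let $W$ be a
$\Qb$-subspace of $\Lie G$. If $W_\C$ is spanned over $\C$ by vectors whose
exponentials lie in $G(\Qb)$, then $W$ is the Lie algebra of a connected
algebraic subgroup of $G$.
\end{theorem}

For an abelian variety $A$ over $\Qb$, let $H_1(A)$ be the dual of $H^1(A)$,
and let
$$0\lra U_A\lra E(A)\lra A\lra 0$$
be the universal extension of $A$ by a vector group. Then $\Lie E(A)$ is the
de Rham structure of $H_1(A)$, the subspace $\Lie U_A$ spans $F^0$, and the
kernel of the exponential map of $E(A)_\C$ is $H_1(A^\an,\Z)$
(\cite{Deligne74}, 10.1).

\begin{proposition}\label{hom}
Let $A$ and $B$ be abelian varieties over $\Qb$. A $\C$-linear map
$u:H_1(A)\to H_1(B)$ that respects the Betti and de Rham structures sends
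$F^0$ to $F^0$.
\end{proposition}

\begin{proof}
After scaling, $u$ respects integral homology. Its graph is a $\Qb$-subspace
of $\Lie(E(A)\times E(B))$ whose complexification is spanned by the vectors
$(\gamma,u\gamma)$ with $\gamma\in H_1(A^\an,\Z)$. These have exponential
zero. By Theorem \ref{SL}, the graph is the Lie algebra of a connected
algebraic subgroup $G$.

The projection $G\to E(A)$ is bijective on Lie algebras, hence an isogeny. The
identity component $N$ of the preimage of $U_A$ is therefore affine, and so
its image in $B$ is trivial. As $\Lie N$ is the graph of the restriction of
$u$ to $\Lie U_A$, this gives $u(\Lie U_A)\subset\Lie U_B$.
\end{proof}

\subsection{Abelian varieties and products}

\begin{corollary}\label{products}
$GPC^1$ holds for smooth projective curves and for abelian varieties over
$\Qb$. For smooth projective varieties $X$ and $Y$ over $\Qb$,
$$GPC^1(X\times Y)\iff GPC^1(X)\text{ and }GPC^1(Y).$$
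\end{corollary}

\begin{proof}
Let $A$ and $B$ be the Albanese varieties of $X$ and $Y$. Contraction with an
ample class in $(\bigwedge^2H^1(B))(1)$ is an isomorphism
$H_1(B)\simeq H^1(B)(1)$ respecting the three structures. Thus
$$H^1(X)\otimes H^1(Y)(1)\simeq H^1(A)\otimes H^1(B)(1)
\simeq\Hom(H_1(A),H_1(B)),$$
and by Proposition \ref{hom} the Grothendieck classes of this space lie in
$F^0$.

Now apply (\ref{criterion}). For a curve, $F^0$ is all of $H^2(X)(1)$. For an
abelian variety, $H^2(A)(1)$ is the alternating part of
$H^1(A)\otimes H^1(A)(1)$. For a product, the K\"unneth decomposition
$$H^2(X\times Y)(1)=H^2(X)(1)\oplus H^2(Y)(1)\oplus
\bigl(H^1(X)\otimes H^1(Y)(1)\bigr)$$
respects the three structures.
\end{proof}

\section{Variations of Hodge structure of $K3$ type}\label{sec:K3}

In this section, $S$ is a smooth complex variety and $(\VV,q)$ is a polarized
variation of torsion-free integral Hodge structure on $S^\an$, of \emph{$K3$
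type}. This means that each fiber $V$ has a Hodge decomposition
$$V_\C=V^{1,-1}\oplus V^{0,0}\oplus V^{-1,1},\qquad V^{1,-1}=\C\omega,
\quad\omega\neq0.$$
The integral symmetric form $q$ is positive definite on $V_\R\cap V^{0,0}$ and
negative definite on its orthogonal complement, which is the real plane
underlying $\C\omega\oplus\C\bar\omega$. We have $q(\omega,\omega)=0$ and
$F^0=\omega^\perp$.

\subsection{Hodge classes generate the local system}

\begin{lemma}\label{NL}
If the period map of $\VV$ is not constant, there are points
$s_1,\dots,s_n\in S(\C)$ and integral Hodge classes $v_j\in\VV_{s_j}$ such
that no proper local subsystem of $\VV_\Q$ contains all the $v_j$.
\end{lemma}

\begin{proof}
Choose a holomorphic disk $\Delta$ in $S^\an$, with center $0$, on which the
period map is not constant. Over $\Delta$, identify $\VV$ with a fixed lattice
$V$, and let $\omega:\Delta\to V_\C$ be a holomorphic generator of $V^{1,-1}$.

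The plane $\C\omega(0)\oplus\C\overline{\omega(0)}$ has only two isotropic
lines, so it cannot contain $\omega(z)$ for all $z$. This plane is the
orthogonal complement of the real vectors of type $(0,0)$ at $0$. Hence there
is $v\in V_\R$ such that $z\mapsto q(v,\omega(z))$ vanishes at $0$, but not
identically. By Rouch\'e's theorem, $z\mapsto q(w,\omega(z))$ has a zero for
every $w$ in some neighborhood of $v$ in $V_\R$. This neighborhood contains a
basis of $V_\Q$. Clear denominators to obtain $v_1,\dots,v_n$, and take for
$s_j$ a zero of $q(v_j,\omega(z))$.
\end{proof}

\subsection{The Kuga--Satake construction over $\C$}\label{sec:KS}

We shall use two standard facts.
\begin{itemize}
\item An isogeny of linear algebraic groups over $\Q$ maps arithmetic
subgroups onto arithmetic subgroups (\cite{Borel69}, 8.9).
\item By Borel's extension theorem, a polarized variation of torsion-free
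integral Hodge structure of type $\{(-1,0),(0,-1)\}$ on $S^\an$ is the first
homology of a projective abelian scheme over $S$ (\cite{Borel72};
\cite{Deligne71}, 4.4.3).
\end{itemize}
For a Hodge structure $H$ of this last type, $F^0\End H_\C$ consists of the
endomorphisms that preserve $F^0H_\C$.

\begin{proposition}[Kuga--Satake, Deligne]\label{KSprop}
After replacing $S$ by a connected finite \'etale cover, there are a
projective abelian scheme $\cA\to S$, with first homology $\HH$, and a
morphism of integral local systems $\kappa:\VV\to\End\HH$ such that
$\kappa^{-1}(F^0)=F^0$ in every complexified fiber.
\end{proposition}

\begin{proof}
On the universal cover of $S^\an$, identify $\VV$ with a fixed lattice $V$ of
rank $n$. Let $C$ be its Clifford algebra, with relations $v^2=q(v,v)$. It is
a lattice of rank $2^n$. Let $\kappa(v)$ be left multiplication by $v$ on $C$.

1) \emph{The Hodge structure.} At a given point, scale $\omega=x+iy$ so that
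the real vectors $x$ and $y$ satisfy $x^2=y^2=-1$ and $xy=-yx$. With $J=xy$,
we find
$$J^2=-1,\qquad J\omega=-i\omega,\qquad J\bar\omega=i\bar\omega,\qquad
\omega\bar\omega+\bar\omega\omega=-4.$$
So $C_\C=\omega C_\C\oplus\bar\omega C_\C$ is the eigenspace decomposition for
left multiplication by $J$. Putting $F^0C_\C=\omega C_\C$ gives Hodge
structures of type $\{(-1,0),(0,-1)\}$ that vary holomorphically. For
$v\in V_\C$ and $c\in C_\C$, we have
$$v\,\omega c=2q(v,\omega)\,c-\omega\,vc.$$
Thus $\kappa(v)$ preserves $\omega C_\C$ exactly when $q(v,\omega)=0$. This is
the equality $\kappa^{-1}(F^0)=F^0$.

2) \emph{The polarization.} Let $c\mapsto c^*$ be the anti-automorphism of $C$
that fixes $V$, and let $\tau(c)$ be the trace of left multiplication by $c$.
An orthogonal basis $(e_j)$ of $V_\R$ gives a basis of monomials $e_I$ of
$C_\R$, and $\tau(e_I)=0$ for $I\neq\emptyset$. Hence $\tau(c^*)=\tau(c)$, and
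the form $\tau(ab^*)$ is non-degenerate. Fix orthogonal vectors
$f_1,f_2\in V$ of negative square, and put
$$\psi(a,b)=\tau(a f_1f_2\,b^*).$$
This form is integral and non-degenerate. It is alternating because
$(f_1f_2)^*=-f_1f_2$. It is invariant under left multiplication by any
$g\in C_\R$ with $g^*g=1$, and in particular by $J$. So $\psi(Ja,b)$ is a
non-degenerate symmetric form, for the element $J$ attached to any oriented
negative plane in $V_\R$.

We claim that this form is definite. The negative planes form a connected
space and determine $J$ up to sign, so we may assume that $x$ and $y$ are
proportional to $f_1$ and $f_2$. Take $e_1=x$, $e_2=y$, and $e_j^2=1$ for
$j>2$. With $\epsilon_I=(-1)^{|I\cap\{1,2\}|}$, we have
$Je_IJ=-\epsilon_Ie_I$ and $e_Ie_I^*=\epsilon_I$. The matrix
$\bigl(\tau(Je_IJe_K^*)\bigr)_{I,K}$ is therefore $-2^n$ times the identity,
which proves the claim. By continuity, one of $\pm\psi$ is a polarization over
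the whole universal cover.

3) \emph{The finite cover.} The group ${\rm Spin}(V_\Q)$ consists of the even
elements $g$ of $C_\Q$ with $g^*g=1$ and $gV_\Q g^{-1}=V_\Q$. Conjugation
defines an isogeny ${\rm Spin}\to{\rm SO}$ with kernel $\{\pm1\}$. The
arithmetic subgroup $\Gamma={\rm Spin}(V_\Q)\cap(1+3C)$ does not contain $-1$,
so it maps isomorphically onto a group commensurable with ${\rm O}(V)$. After
a finite \'etale cover, the monodromy of $\VV$ therefore lifts to $\Gamma$.

Let $\Gamma$ act on $C$ by left multiplication. This action preserves $\psi$,
and $\kappa$ is equivariant. So is the Hodge filtration, since
$(g\omega g^{-1})C_\C=g(\omega C_\C)$. We obtain a polarized variation $\HH$
on $S^\an$ together with $\kappa$, and Borel's theorem provides $\cA$.
\end{proof}

\section{Specialization and the Grothendieck period conjecture}
\label{sec:spec}

In this section we prove Theorem \ref{family}. We specialize the Kuga--Satake
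map, viewed as a map of algebraic vector bundles, to a map defined over $\Qb$.
The only question is whether the new map still respects the Betti structures,
and Lemma \ref{NL} answers it.

\subsection{Relative de Rham cohomology}\label{relative}

In characteristic zero, the relative de Rham cohomology of a smooth projective
family is a vector bundle, filtered by subbundles and equipped with the
Gauss--Manin connection. These objects commute with base change, as do the de
Rham Chern characters of vector bundles. For an abelian scheme $\cA$, we write
$\cH(\cA)$ for the dual of its first relative de Rham cohomology.

Over a smooth complex variety, Gauss--Manin connections, their duals and their
tensor products have regular singularities. Consequently, every morphism
between the associated complex local systems comes from a horizontal morphism
of \emph{algebraic} vector bundles (\cite{Deligne70}, II.5.9 and II.7.9).

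\subsection{A map respecting both rational structures}

\begin{proposition}\label{key}
Under the hypotheses of Theorem \ref{family}, let $s\in S(\Qb)$. There are an
abelian variety $A$ over $\Qb$ and a $\C$-linear map
$$\lambda:H^{2k}(\cX_s)(k)\lra\End H_1(A)$$
that respects the Betti and de Rham structures and satisfies
$\lambda^{-1}(F^0)=F^0$.
\end{proposition}

\begin{proof}
Let $\VV$ be $R^{2k}f^\an_*\Z(k)$ modulo torsion, polarized by means of the
Lefschetz decomposition. It is of $K3$ type by hypothesis (1). Let
$\cV=R^{2k}f_*\Omega^\bullet_{\cX/S}$.

1) \emph{Algebraic data over $\C$.} Every finite \'etale cover of $S_\C$ comes
from one of $S$ (\cite{SGA1}, XIII.4.6), and passing to a connected such cover
preserves our hypotheses. After lifting $s$, we may thus assume that
Proposition \ref{KSprop} provides $\cA$ and $\kappa$ over $S_\C$. By Section
\ref{relative}, $\kappa$ defines a morphism of algebraic vector bundles
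$$\kappa:\cV_\C\lra\End\cH(\cA).$$

Choose $s_j$ and $v_j$ as in Lemma \ref{NL}. By hypothesis (3),
$v_j=\ch_k(\xi_j)$ for some rational combination $\xi_j$ of vector bundles on
$\cX_{s_j}$. The map $\kappa(v_j)$ preserves both the lattice $\HH_{s_j}$ and
$F^0$, so it is induced by an endomorphism $\phi_j$ of the abelian variety
$\cA_{s_j}$. The data $(\cA,\kappa,s_j,\xi_j,\phi_j)$ have the following
properties, all of which are statements in algebraic de Rham cohomology:
\begin{enumerate}
\item[(a)] $\kappa$ is horizontal;
\item[(b)] $\kappa(\ch_k(\xi_j))=(\phi_j)_*$ at $s_j$, for each $j$;
\item[(c)] at $s$, the map $\kappa$ sends $F^0$ to $F^0$, and the induced map
between the quotients by $F^0$ is not zero.
\end{enumerate}
Since $F^0\cV_s$ is a hyperplane in $\cV_s$, property (c) is equivalent to
$\kappa_s^{-1}(F^0)=F^0$.

2) \emph{Specialization to $\Qb$.} These data are of finite presentation, so
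they are defined over a finitely generated $\Qb$-subalgebra $R$ of $\C$. Put
$T=\Spec R$, and let $\eta\in T(\C)$ be the inclusion $R\subset\C$. Keeping
the same names, we now have a projective abelian scheme $\cA$ over
$S\times T$, a morphism $\kappa:\cV\otimes_\Qb R\to\End\cH(\cA)$, morphisms
$s_j:T\to S$, rational combinations $\xi_j$ of vector bundles on $s_j^*\cX$,
and endomorphisms $\phi_j$ of $(s_j,{\rm id})^*\cA$. Their fibers at $\eta$
are the original data.

Property (a), for the connections relative to $T$, property (b), and the first
half of (c) assert the vanishing of certain sections of vector bundles on
$S\times T$ or on $T$. They hold over $R$ because they hold over $\C$ and
$R\to\C$ is injective. After inverting a non-zero element of $R$, we may also
assume that $T$ is smooth and that the second half of (c) holds at every point
of $T$.

Pick any $t\in T(\Qb)$, and denote the fibers at $t$ by
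$(\cA',\kappa',s'_j,\xi'_j,\phi'_j)$. They are defined over $\Qb$ and satisfy
(a), (b) and (c). The family $\cX\to S$ and the point $s$ have not changed.

3) \emph{The Betti structures.} Let $\HH'$ be the first homology of $\cA'$
over $S^\an$. By (a), $\kappa'$ induces a morphism of complex local systems
$\VV_\C\to\End\HH'_\C$. Therefore
$$\mathbb W=\{v\in\VV_\Q\mid\kappa'(v)\in\End\HH'_\Q\}$$
is a local subsystem of $\VV_\Q$. By (b) it contains the classes
$v'_j=\ch_k(\xi'_j)$, because an endomorphism of an abelian variety preserves
rational homology.

The manifold $T^\an$ is connected, since $T$ is irreducible over the
algebraically closed field $\Qb$. Let $\gamma$ be a path from $t$ to $\eta$.
The Betti class $\ch_k(\xi_j)$ defines a section of the local system
$s_j^*\VV_\Q$ on $T^\an$, with values $v'_j$ at $t$ and $v_j$ at $\eta$. In
other words, $v_j$ is the parallel transport of $v'_j$ along
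$s_j\circ\gamma$. So $\mathbb W$ contains every $v_j$, and the choice of these
classes forces $\mathbb W=\VV_\Q$.

Take $A=\cA'_s$ and $\lambda=\kappa'_s$. We have just shown that $\lambda$
respects the Betti structures. It respects the de Rham structures because
$\kappa'$ and $s$ are defined over $\Qb$, and $\lambda^{-1}(F^0)=F^0$ by (c).
\end{proof}

Note that we never have to compare $A$ with the Kuga--Satake variety of
$\cX_s$.

\begin{proof}[Proof of Theorem \ref{family}]
Let $\alpha$ be a Grothendieck class in $H^{2k}(\cX_s)(k)$, and let $\lambda$
be as in Proposition \ref{key}. The endomorphism $\lambda(\alpha)$ of $H_1(A)$
respects the Betti and de Rham structures, so it preserves $F^0$ by
Proposition \ref{hom}. Hence $\alpha\in F^0$, and (\ref{criterion}) concludes
the proof.
\end{proof}

\section{Holomorphic symplectic varieties and cubic fourfolds}
\label{sec:appl}

It remains to place these varieties in families to which Theorem \ref{family}
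applies.

\subsection{Holomorphic symplectic varieties}

We use unobstructedness and the local Torelli theorem in the following form
(\cite{Beauville}, Section 8; \cite{Huybrechts}, 1.12--1.14). If $L$ is an
ample line bundle on a complex holomorphic symplectic variety $X$, then the
pair $(X,L)$ has a deformation over a smooth germ of dimension $b_2(X)-3$
whose period map is an immersion.

\begin{proof}[Proof of Theorem \ref{main}, (1)]
By Corollary \ref{products}, it suffices to treat a holomorphic symplectic
variety $X$ over $\Qb$ with $b_2\geq4$. Embed $X$ in $\PP^N_\Qb$ by a very
ample line bundle $L$. As $b_2-3\geq1$, the pair $(X_\C,L_\C)$ deforms over a
disk $\Delta$ with non-constant period map. The canonical bundle of $X$ is
trivial, so the higher cohomology of $L$ vanishes by Kodaira's theorem. After
shrinking $\Delta$, the sections of $L$ therefore extend and embed the
deformation in $\PP^N_\C\times\Delta$.

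We obtain a holomorphic map from $\Delta$ to the Hilbert scheme of smooth
connected subvarieties of $\PP^N$. Its image lies in one irreducible
component, which is defined over $\Qb$ and contains $[X]$. Let $S$ be a
resolution of singularities of this component, taken with its reduced
structure, and let $\cX\to S$ be the pullback of the universal family. Its
fibers have $h^{2,0}=1$. They include all the fibers over $\Delta$, and
$X=\cX_s$ for some $s\in S(\Qb)$.

If the period map of $S$ were constant, the second cohomology groups of all
these fibers would be isomorphic as Hodge structures. The period map of
$\Delta$ would then take its values in one orbit of the countable group
${\rm GL}(H^2(X^\an,\Q))$, and would be constant. This is a contradiction. So
Theorem \ref{family} applies with $k=1$, its third hypothesis being the
Lefschetz $(1,1)$ theorem.
\end{proof}

\subsection{Cubic fourfolds}

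For a smooth cubic $\{P=0\}$ in $\PP^5_\C$, let $M$ be the quotient of
$\C[x_0,\dots,x_5]$ by the partial derivatives of $P$. Griffiths' description
of the cohomology of hypersurfaces (\cite{Voisin}, Chapter 6) gives
$H^{4,0}=0$, $H^{3,1}\simeq M_0=\C$ and $H^{2,2}_{\rm prim}\simeq M_3$. Up to
a non-zero factor, the derivative of the period map in the direction of a
cubic form $Q$ is multiplication by $Q$ from $M_0$ to $M_3$.

\begin{proof}[Proof of Theorem \ref{main}, (2)]
We apply Theorem \ref{family}, with $k=2$, to the family of all smooth cubics
in $\PP^5_\Qb$. Hypotheses (1) and (2) follow from the above description,
since $\dim M_3\geq56-36>0$.

Hypothesis (3) is a theorem of Zucker \cite{Zucker}. Here is Murre's short
proof \cite{Murre}. A smooth complex cubic fourfold $X$ is unirational. By
resolution of indeterminacies, there is a generically finite surjective
morphism $p:Y\to X$, where $Y$ is obtained from $\PP^4_\C$ by successive
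blow-ups along smooth centers. Each blow-up adds to $H^4$ only the $H^2$ and
possibly the $H^0$ of its center, through algebraic correspondences. By the
Lefschetz $(1,1)$ theorem, all Hodge classes of degree $4$ on $Y$ are
therefore algebraic. A Hodge class $\beta$ of degree $4$ on $X$ equals
$(\deg p)^{-1}p_*p^*\beta$, so it is algebraic too.
\end{proof}

\end{document}
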